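\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\partial}
\newcommand{\Id}{{\rm Id}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\uU}{\underline U}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{\bf Truncated Water Wave Models with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
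\maketitle

\begin{abstract}
We prove that surface tension makes the Craig--Sulem truncations of the water wave equations locally well posed in Sobolev spaces, which answers a question of Ambrose. The result holds at every order and in every dimension under an explicit ellipticity condition, which is automatic for the quadratic model and for two dimensional flows. Without any filtering, the truncated solutions converge exponentially fast to the exact one as the order increases. In deep water it suffices that the slope stay below one, and for three dimensional flows this bound is optimal.
\end{abstract}

\section{Introduction}

Periodic waves on a fluid of depth $h\in(0,\infty]$ are described by the elevation $\eta(t,x)$ of the surface and the trace $\psi(t,x)$ of the velocity potential, where $x\in\TT^d$. They satisfy Zakharov's system \cite{Za}
\begin{equation}\label{ww}
\D_t\eta=\delta_\psi H,\qquad \D_t\psi=-\delta_\eta H,\qquad
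H=\frac12\int\psi\,G(\eta)\psi\,dx+P(\eta).
\end{equation}
Here $G(\eta)$ is the Dirichlet--Neumann operator. With gravity $g$ and surface tension $\tau$, the potential energy is
\begin{equation}\label{cap}
P(\eta)=\int\Big(\frac g2\,\eta^2+\tau\big(\sqrt{1+|\nabla\eta|^2}-1\big)\Big)dx .
\end{equation}
In computations one expands $G(\eta)=\sum G_j(\eta)$, with $G_j$ homogeneous of degree $j$ in $\eta$, and one solves
\begin{equation}\label{wwN}
\D_t\eta=\delta_\psi H_N,\qquad \D_t\psi=-\delta_\eta H_N,\qquad
H_N=\frac12\sum_{j=0}^N\int\psi\,G_j(\eta)\psi\,dx+P(\eta).
\end{equation}
These are the models of Craig and Sulem \cite{CS}. They underlie the high order spectral method \cite{DY,We} and simulations of capillary wave turbulence \cite{PZ}.

The exact system with $\tau>0$ is locally well posed in Sobolev spaces (see \cite{ABZ,La} and their references). The truncations need not inherit this property, because they destroy a cancellation between terms of different degrees. For $\tau=0$, evidence of ill posedness was given by Ambrose, Bona and Nicholls \cite{ABN} and by Duch\^ene and Melinand \cite{DM}. Liu and Ambrose \cite{LA} proved that for $N=1$ and $d=1$ a sufficiently strong dispersive term, such as the bending force of an elastic sheet, gives a well posed problem. Whether surface tension suffices was posed as an open problem by Ambrose \cite{Am}.

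\begin{exam}\label{ex1}
With $G_0=|D|\tanh(h|D|)$ and a dispersive term of order $2r$, the quadratic model $N=1$ reads
\begin{equation}\label{ww2}
\begin{aligned}
\D_t\eta&=G_0\psi-G_0(\eta G_0\psi)-\nabla\cdot(\eta\nabla\psi),\\
\D_t\psi&=-g\eta-\tau|D|^{2r}\eta-\tfrac12|\nabla\psi|^2+\tfrac12(G_0\psi)^2 .
\end{aligned}
\end{equation}
Surface tension is $r=1$ and bending is $r=2$. Linearize, and freeze $b=G_0\psi$ and $v=\nabla\psi$. At high frequency one finds the matrix
\begin{equation}\label{frozen}
-i\,v\cdot\xi\ \Id+\begin{pmatrix}-b|\xi|&|\xi|\\-g-\tau|\xi|^{2r}&b|\xi|\end{pmatrix},
\end{equation}
with eigenvalues $-iv\cdot\xi\pm\big(b^2|\xi|^2-g|\xi|-\tau|\xi|^{2r+1}\big)^{1/2}$. When $b\neq0$ the first order part is not hyperbolic, which is the mechanism identified in \cite{DM}. When $\tau>0$ and $r>1/2$ the eigenvalues are imaginary for large $\xi$.
\end{exam}

To pass from this computation to an estimate one needs a symmetrizer. For large $N$ the linearized equations are unwieldy, but the truncation keeps the Hamiltonian structure. We use the quadratic form
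\begin{equation}\label{symm}
H_N''(\eta,\psi)+\gamma\,\|\cdot\|^2_{\rm weak},
\end{equation}
where $\gamma$ is large. The terms of the Hessian which carry the instability are compact relative to the dispersive ones. So \eqref{symm} is positive as soon as two scalar symbols are positive. This leads to the following result.

\begin{theo}\label{thA}
Let $P$ be given by \eqref{cap} with $\tau>0$, and let $s>4+\frac d2$. If $d=1$, or $N=1$, or $N\equiv2,3$ modulo $4$, then \eqref{wwN} is locally well posed in $H^{s+1}\times H^{s+1/2}$ for data of any size. For all other $d$ and $N$ the same is true for data with $\|\nabla\eta\|_{L^\infty}\le1$.
\end{theo}

The positivity of \eqref{symm} is stable under small perturbations and under restriction to subspaces. This gives estimates which are uniform in $N$ and in the number of Fourier modes.

\begin{theo}\label{thB}
With the same $P$ and $s$, let $(\eta,\psi)\in C^0([0,T];H^{s+1}\times H^{s+1/2})$ be a solution of \eqref{ww} such that
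$$
\sup_{t,x}\big(|\nabla\eta|^2+h^{-2}\eta^2\big)^{1/2}<\theta<1 .
$$
For all large $N$, the solution $(\eta_N,\psi_N)$ of \eqref{wwN} with the same initial value exists on $[0,T]$, and
$$
\sup_{0\le t\le T}\big(\|\eta_N-\eta\|_{H^1}+\|\psi_N-\psi\|_{H^{1/2}}\big)\le C\theta^N .
$$
\end{theo}

Section \ref{s2} contains more general statements. They cover every $r>1/2$, nonlinear bending energies, truncated curvature and the Fourier--Galerkin discretization. They also show that when $h=\infty$ and $d\ge2$, the bound $1$ on the slope in Theorem \ref{thB} cannot be increased. Sections \ref{s3} to \ref{s6} give the proofs. The required facts about $G(\eta)$ are collected in Section \ref{s7}.

To our knowledge, no Sobolev well posedness result was available for these models with surface tension, even for $N=d=1$. The quadratic model is solved in spaces of analytic functions in \cite{CGSW}, and in Sobolev spaces after the insertion of smoothing operators in \cite{DM}. The latter paper mentions surface tension as a possible alternative to smoothing. It also conjectures exponential convergence in $N$ for its smoothed gravity models at small steepness. Theorem \ref{thB} is a statement of that type for the unsmoothed capillary models at finite steepness.

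For Schr\"odinger systems, M\'etivier and Rauch \cite{MR} showed that dispersion can control a nonhyperbolic first order term. Their symmetrizer has an off-diagonal correction of negative order and is made positive by adding a weak norm. The form \eqref{symm} has the same structure, with the correction supplied by the mixed terms of the Hessian. Shatah and Zeng \cite{SZ} develop a local theory for Hamiltonian equations based on state dependent energy forms, and apply it to the exact capillary system. We estimate time derivatives and then recover space regularity by ellipticity, as in Kato \cite{Ka}. These steps are carried out in full, since we need tame bounds which are uniform under Galerkin projection. Our constants are not uniform as $\tau\to0$, and the lower bound on $s$ has not been optimized.

\section{Statement of the results}\label{s2}

Write $|\cdot|_s$ for the norm of $H^s(\TT^d)$. Fix $r>1/2$ and set
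$$
X^s=H^{s+r}\times H^{s+1/2},\qquad \mu=r+\tfrac12,\qquad \ell=\mu+1+\tfrac d2,\qquad s_*=\ell+\mu .
$$
The norm of $X^s$ is $\|\cdot\|_s$. For surface tension $r=1$ and $s_*=4+d/2$. With the convention $1/\infty=0$, let
$$
\kappa(\eta)=\sup_x\big(|\nabla\eta|^2+h^{-2}|\eta|^2\big)^{1/2}.
$$
The following hypothesis is in force throughout.

\begin{ass}\label{assP}
The potential energy is of one of two types.

a) The number $r$ is an integer and $P(\eta)=\int W\big((\D^\alpha\eta)_{|\alpha|\le r}\big)dx$, where $W$ is a real $C^\infty$ function of the variables $(u_\alpha)_{|\alpha|\le r}$. We then set
$$
p_\eta(x,\xi)=\sum_{|\alpha|=|\beta|=r}\frac{\D^2W}{\D u_\alpha\D u_\beta}\big(\eta(x),\dots,\nabla^r\eta(x)\big)\,\xi^{\alpha+\beta}.
$$

b) $P(\eta)=\frac12\int\big(g\eta^2+\tau(|D|^r\eta)^2\big)dx$ with $g\in\RR$ and $\tau>0$. We then set $p_\eta=\tau|\xi|^{2r}$.
\end{ass}

With $U=(\eta,\psi)$, write \eqref{wwN} as
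\begin{equation}\label{eqN}
\D_tU=F_N(U).
\end{equation}
The value $N=\infty$ stands for \eqref{ww}. We shall see that $F_N$ is smooth from $X^\ell$ to $X^0$ for finite $N$, and that $F_\infty$ is smooth on the subset $\{\kappa(\eta)<1\}$. For $s>s_*$, an \emph{$X^s$ solution} on $[0,T]$ is a solution in $C^1([0,T];X^0)$ which is bounded in $X^s$.

Let $T_m$ be the Taylor polynomial of degree $m$ of $\sqrt{1+t}$ at $t=0$. For $\zeta\in\RR^d$ and $\xi\ne0$ define
$$
\lambda_N(\zeta,\xi)=|\xi|\,T_{\lfloor N/2\rfloor}(t),\qquad
\lambda_\infty(\zeta,\xi)=|\xi|\sqrt{1+t},\qquad
t=|\zeta|^2-\frac{(\zeta\cdot\xi)^2}{|\xi|^2}.
$$

\begin{defi}
The state $U=(\eta,\psi)$ is $N$-elliptic if $\lambda_N(\nabla\eta(x),\xi)>0$ and $p_\eta(x,\xi)>0$ for all $x$ and all $\xi\neq0$.
\end{defi}

\begin{rem}\label{remT}
If $d=1$ or $N\le1$, then $\lambda_N=|\xi|$. For odd $m$, Taylor's formula gives $T_m(t)\ge\sqrt{1+t}$ for all $t\ge0$. For $0\le t\le1$ one has $T_m(t)\ge1$ for every $m$, since the terms of $t/2-t^2/8+\dots$ alternate and decrease. Thus $\lambda_N>0$ in all the cases of Theorem \ref{thA}.

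For $t>1$ the ratio of consecutive terms tends to $-t$. Hence $T_m(t)\sim\frac t{1+t}\binom{1/2}{m}t^m$, which tends to $-\infty$ along even $m$.
\end{rem}

\begin{exam}\label{exP}
For the capillary energy \eqref{cap},
$$
p_\eta=\tau(1+|\nabla\eta|^2)^{-3/2}\lambda_\infty(\nabla\eta,\xi)^2>0 .
$$
The integral over the surface of the squared mean curvature is of type a) with $r=2$. Again $p_\eta>0$, because the mean curvature is an elliptic expression which is linear in $\nabla^2\eta$. If \eqref{cap} is replaced by its Taylor polynomial of degree four, then $p_\eta>0$ exactly when $|\nabla\eta|^2<2/3$.
\end{exam}

\begin{theo}\label{th1}
Let $N<\infty$ and $s>s_*$, and let $\uU_0\in X^s$ be $N$-elliptic. There are $T>0$ and a neighborhood $\cB$ of $\uU_0$ in $X^s$ such that every $U_0\in\cB$ is the initial value of a unique $X^s$ solution $\Phi(U_0)$ of \eqref{eqN} on $[0,T]$. The map $\Phi$ is continuous from $\cB$ to $C^0([0,T];X^s)$. For $t\in[0,T]$ and $s'\ge s$,
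\begin{equation}\label{flow}
\|\Phi(U_0)(t)-\Phi(U_0')(t)\|_0\le C\|U_0-U_0'\|_0,\qquad
\|\Phi(U_0)(t)\|_{s'}\le C_{s'}(1+\|U_0\|_{s'}).
\end{equation}
\end{theo}

With Remark \ref{remT} and Example \ref{exP}, this contains Theorem \ref{thA}. It also shows that \eqref{ww2} is locally well posed for data of any size whenever $\tau>0$ and $r>1/2$.

Let $\Pi_K$ be the projector on the frequencies $|\xi|\le K$, and let $\Pi_\infty=\Id$. The Galerkin form of the spectral method is
\begin{equation}\label{eqNK}
\D_tU_{N,K}=\Pi_KF_N(U_{N,K}),\qquad U_{N,K}(0)=\Pi_KU_0 .
\end{equation}

\begin{theo}\label{th2}
Let $s>s_*$, and let $\uU=(\underline\eta,\underline\psi)$ be an $X^s$ solution of \eqref{ww} on $[0,T]$ with initial value $U_0$. Suppose that $p_{\underline\eta(t)}>0$ for all $t$ and that $\sup_t\kappa(\underline\eta(t))<\theta<1$. There are $N_0$, $K_0$ and $C$ such that, for $N_0\le N<\infty$ and $K_0\le K\le\infty$, problem \eqref{eqNK} has an $X^s$ solution on $[0,T]$ and
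\begin{equation}\label{err}
\|U_{N,K}(t)\|_s\le C,\qquad\|U_{N,K}(t)-\uU(t)\|_0\le C\big(\theta^N+K^{\mu-s}\big).
\end{equation}
\end{theo}

No relation between $N$ and $K$ is required. Theorem \ref{thB} is the case $K=\infty$. The last result shows that a change of sign in the ellipticity condition is a real obstruction.

\begin{theo}\label{th3}
Let $N<\infty$ and $s>s_*$. Let $\mathcal O_N\subset X^s$ be the open set of states such that $\lambda_N(\nabla\eta(x),\xi)\,p_\eta(x,\xi)<0$ for some $(x,\xi)$. The elements of $\mathcal O_N$ which are initial values of an $X^s$ solution of \eqref{eqN}, on some interval $[0,T]$ with $T>0$, form a meagre set.
\end{theo}

\begin{cor}
Let $d\ge2$ and let $P$ be given by \eqref{cap} with $\tau>0$. For a residual set of data in $\{U\in X^s:\|\nabla\eta\|_{L^\infty}>1\}$, there are infinitely many $N$ for which \eqref{eqN} has no $X^s$ solution on any interval $[0,T]$.
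\end{cor}

Indeed, by Remark \ref{remT}, a state of slope greater than $1$ lies in $\mathcal O_N$ for all large $N\equiv0,1$ modulo $4$. It suffices to remove the countably many meagre sets given by Theorem \ref{th3}.

\section{The basic energy estimate}\label{s3}

For $V=(\eta,\psi)$ and $V'=(\eta',\psi')$ let
$$
\omega(V,V')=\int(\eta\psi'-\psi\eta')\,dx .
$$
This form identifies $X^{-\mu}$ isometrically with the dual of $X^0$, and $\omega(\Pi_KV,V')=\omega(V,\Pi_KV')$. By definition $H_N'(U)V=\omega(F_N(U),V)$. We isolate the two properties of $F_N$ on which the estimates rest.

\begin{defi}\label{def}
Let $F$ be a $C^\infty$ map from a translation invariant open subset of $X^\ell$ to $X^0$ which commutes with translations. Let $\cU$ be an open subset of its domain.

i) $F$ is regular on $\cU$ if there are constants $C_n$ such that, for $U\in\cU$, $n\ge1$ and $0\le\sigma\le\mu$,
\begin{equation}\label{reg}
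\|F(U)\|_0\le C_0,\qquad
\|F^{(n)}(U)[V_1,\dots,V_n]\|_{\sigma-\mu}\le C_n\|V_1\|_\sigma\prod_{i\ge2}\|V_i\|_\ell .
\end{equation}

ii) $F$ is coercive on $\cU$ if the form $\omega(F'(U)V,V')$ is symmetric and there are $c,\gamma>0$ such that, for $U\in\cU$,
\begin{equation}\label{coer}
\omega(F'(U)V,V)+\gamma\|V\|^2_{-\mu}\ge c\|V\|_0^2 .
\end{equation}
\end{defi}

If $F$ is regular, then $F'(U)$ extends to an operator from $X^\sigma$ to $X^{\sigma-\mu}$. By Taylor's formula and \eqref{reg} with $n=2,3$, it is a $C^1$ function of $U$ in the operator norm.

\begin{lem}\label{lemF}
i) For finite $N$, $F_N$ is regular on bounded open subsets of $X^\ell$. Let $\theta_0<\theta<1$. On a bounded open set where $\kappa\le\theta_0$, all the $F_N$ with $N\le\infty$ are regular with the same constants, and $F_\infty-F_N$ is regular with constants $C_n\theta^N$.

ii) Let $G^N=\sum_{j\le N}G_j$ and $G^\infty=G$. For $U$ in the domain of $F_N$,
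\begin{equation}\label{split}
F_N'(U)=\begin{pmatrix}0&G^N(\eta)\\-P''(\eta)&0\end{pmatrix}+\cR ,
\end{equation}
where $\cR$ is compact from $X^\sigma$ to $X^{\sigma-\mu}$ for $0\le\sigma\le\mu$.

iii) $F_N$ is coercive on a neighborhood of each $N$-elliptic point of its domain.
\end{lem}

\begin{proof}
{\bf a)} One has $F_N=\sum_{j\le N}E_j-(0,\delta_\eta P)$, where $E_j$ is the Hamiltonian field of $\frac12\int\psi G_j(\eta)\psi$. Since $r>1/2$, the embeddings
\begin{equation}\label{emb}
X^\sigma\subset H^{\sigma+1/2}\times H^{\sigma+1/2},\qquad
H^{\sigma-1/2}\times H^{\sigma-1/2}\subset H^{\sigma-1/2}\times H^{\sigma-r}=X^{\sigma-\mu}
\end{equation}
are continuous. So Proposition \ref{propE} gives all the required bounds for the $E_j$.

In case b) of Assumption \ref{assP}, $\delta_\eta P$ is linear of order $2r$. In case a) it equals $\sum(-\D)^\alpha(\D W/\D u_\alpha)$. Its $n$-th derivative is a sum of terms $\D^\alpha(w\,\D^{\beta_1}\eta_1\cdots\D^{\beta_n}\eta_n)$, with $|\alpha|,|\beta_i|\le r$ and $w$ bounded in $H^\ell$. Elements of $H^\ell$ are multipliers of $H^\sigma$, so these terms satisfy \eqref{reg}. This proves i).

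{\bf b)} The entries of $\cR$ are the upper left entry and the second row of $\sum_{j\le N} E_j'(U)$. They are bounded from $H^{\sigma+1/2}$ to $H^{\sigma-1/2}$. The first one is composed with the compact embedding $H^{\sigma+r}\subset H^{\sigma+1/2}$, and the other two with the compact embedding $H^{\sigma-1/2}\subset H^{\sigma-r}$. This proves ii).

{\bf c)} The form $\omega(F_N'(U)\,\cdot\,,\cdot)$ is the Hessian of $H_N$, so it is symmetric. Let $U_0$ be $N$-elliptic. There is $c>0$ such that $\lambda_N\ge3c|\xi|$ and $p_\eta\ge3c|\xi|^{2r}$ for all states near $U_0$ in $X^\ell$. Let $U_1=(\eta_1,\psi_1)$ be such a state, of class $C^\infty$. The operators $G^N(\eta_1)$ and $P''(\eta_1)$ are pseudodifferential, with principal symbols $\lambda_N$ and $p_{\eta_1}$ (Lemma \ref{lemS}). G{\aa}rding's inequality applies to both. By compactness, $\|\cR V\|_{-\mu}\le\varepsilon\|V\|_0+C_\varepsilon\|V\|_{-\mu}$ for every $\varepsilon>0$. Therefore
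$$
\omega(F_N'(U_1)V,V)\ge2c\|V\|_0^2-\gamma\|V\|_{-\mu}^2 ,
$$
where $\gamma$ depends on $U_1$ and $c$ does not. Replacing $U_1$ by $U$ changes the left side by at most $C_2\|U-U_1\|_\ell\|V\|_0^2$. Fixing $U_1$ close enough to $U_0$ gives \eqref{coer} on a neighborhood of $U_0$.
\end{proof}

\begin{prop}\label{proplin}
Let $L(t):X^0\to X^{-\mu}$ be a $C^1$ family of operators, with $L$ and $\D_tL$ bounded by $C_*$. Suppose that $\omega(L(t)V,V')$ is symmetric and that $L(t)$ satisfies \eqref{coer} in place of $F'(U)$. Let $\Pi=\Pi_K$ with $K\le\infty$. If $V=\Pi V\in C^1([0,T];X^0)$, $f\in C^0([0,T];X^0)$ and $\D_tV=\Pi LV+f$, then
\begin{equation}\label{lin}
\|V(t)\|_\sigma\le Ce^{Ct}\|V(0)\|_\sigma+C\int_0^te^{C(t-t')}\|f(t')\|_\sigma\,dt'
\end{equation}
for $\sigma=0$. If $K<\infty$, this holds for $-\mu\le\sigma\le0$. The constant depends only on $C_*$, $c$ and $\gamma$.
\end{prop}

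\begin{proof}
{\bf a)} The energy $\mathcal E=\omega(LV,V)+\gamma\|V\|^2_{-\mu}$ is equivalent to $\|V\|_0^2$. The equation shows that $\Pi LV\in X^0$, and
$$
\omega(LV,\Pi LV)=\omega(\Pi LV,\Pi LV)=0 .
$$
By symmetry,
$$
\frac{d\mathcal E}{dt}=\omega\big((\D_tL)V,V\big)+2\omega(LV,f)+2\gamma(V,\Pi LV+f)_{X^{-\mu}}
\le C\mathcal E+C\mathcal E^{1/2}\|f\|_0 .
$$
This proves \eqref{lin} for $\sigma=0$. The same argument applies backward in time.

{\bf b)} For $K<\infty$, let $S(t,t')$ be the propagator of $\D_tV=\Pi LV$ on the range of $\Pi$. The symmetry implies that $S$ preserves $\omega$. Hence
$$
|\omega(S(t,t')V,V')|=|\omega(V,S(t',t)\Pi V')|\le Ce^{C|t-t'|}\|V\|_{-\mu}\|V'\|_0 .
$$
So $S(t,t')\Pi$ has the same bound on $X^{-\mu}$ as on $X^0$. Interpolation and Duhamel's formula finish the proof.
\end{proof}

\begin{cor}\label{corstab}
Let $F$ be regular and coercive on $\cU$, and let $\Pi=\Pi_K$ with $K\le\infty$. Let $U,U'\in C^1([0,T];X^\ell)$ take values in the range of $\Pi$ and satisfy
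$$
\D_tU=\Pi F(U),\qquad\D_tU'=\Pi F(U')+f .
$$
Suppose that the segments $[U(t),U'(t)]$ lie in $\cU$ and that $\|\D_tU\|_\ell+\|\D_tU'\|_\ell\le R$. Then
$$
\|U(t)-U'(t)\|_0\le Ce^{Ct}\Big(\|U(0)-U'(0)\|_0+\int_0^t\|f\|_0\,dt'\Big),
$$
where $C$ depends only on $R$ and on the constants of Definition \ref{def}.
\end{cor}

\begin{proof}
Apply Proposition \ref{proplin} to $U-U'$, with $L=\int_0^1F'(U'+z(U-U'))\,dz$.
\end{proof}

\section{Higher order estimates and existence}\label{s4}

Let $F$ be regular on $\cU$. We consider states $U\in\cU$ with $\|U\|_{s_*}\le R$, and we write
$$
m(\rho)=1+\|U\|_\rho .
$$
The function $m$ is nondecreasing and logarithmically convex. In this section the constants depend only on $R$, on the indices, and on the constants of Definition \ref{def}.

\begin{lem}[Products]\label{lemprod}
Let $U$ be smooth, $n\ge2$, and $\sigma,\nu\in[0,\mu]$. Suppose that $w_i\ge\nu$ and that $\|V_i\|_\rho\le m(\rho+w_i)$ for $0\le\rho\le\ell$. Then, with $w=\sum w_i$,
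$$
\|F^{(n)}(U)[V_1,\dots,V_n]\|_{\sigma-\mu}\le C\,m(\sigma+w-\nu).
$$
\end{lem}

\begin{proof}
Since $F^{(n)}$ is symmetric, the norm $\|\cdot\|_\sigma$ in \eqref{reg} can be put on any one factor. Multilinear interpolation \cite[Theorem 4.4.1]{BL} between these $n$ estimates gives
$$
\|F^{(n)}(U)[V_1,\dots,V_n]\|_{\sigma-\mu}\le C\prod_i\|V_i\|_{\ell-\vartheta_i(\ell-\sigma)}
\qquad\text{if }\ \vartheta_i\ge0,\quad\sum\vartheta_i\le1 .
$$
Choose $\vartheta_i=(w_i-\nu)/(w-2\nu)$, or $\vartheta_i=0$ if $w=2\nu$. Then $\sum\vartheta_i\le1$ because $n\ge2$, and
$$
\ell-\vartheta_i(\ell-\sigma)+w_i=(1-\vartheta_i)(\ell+\nu)+\vartheta_i(\sigma+w-\nu).
$$
Since $m(\ell+\nu)\le1+R$, the $i$-th factor is at most $C\,m(\sigma+w-\nu)^{\vartheta_i}$. The lemma follows because $m\ge1$.
\end{proof}

Here is a first application. Let $s=n+\sigma\ge s_*$, with $n\in\NN$ and $0\le\sigma<1$. By translation invariance, $\D_x^\beta F(U)$ is given by the chain rule. Lemma \ref{lemprod}, with both indices equal to $1$, yields
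\begin{equation}\label{comm}
\|\D_x^\beta F(U)-F'(U)\D_x^\beta U\|_{1-\mu}\le C\,m(n),\qquad1\le|\beta|\le n .
\end{equation}
Summing the $X^{\sigma-\mu}$ norms of $\D_x^\beta F(U)$ for $|\beta|\le n$ then gives
\begin{equation}\label{tameF}
\|F(U)\|_{s-\mu}\le C\,m(s).
\end{equation}
Both inequalities extend to $U\in X^s$, by applying them to $\Pi_KU$ and taking weak limits. By \eqref{tameF} and interpolation, an $X^s$ solution with $s>s_*$ and values in $\cU$ belongs to $C^0([0,T];X^{s_*})\cap C^1([0,T];X^\ell)$.

From now on in this section, $F$ is also coercive on $\cU$, and $\Pi=\Pi_K$ with $K<\infty$.

\begin{lem}[Ellipticity]\label{lemell}
If $U$ is smooth, $V=\Pi V$ and $0\le\sigma\le1$, then
$$
\|V\|_\sigma\le C\big(\|\Pi F'(U)V\|_{\sigma-\mu}+\|V\|_{\sigma-1}\big).
$$
\end{lem}

\begin{proof}
Let $\Gamma(\eta,\psi)=(\langle D\rangle^{-2r}\psi,-\langle D\rangle^{-1}\eta)$. Then $\omega(\Gamma V,V)=\|V\|^2_{-\mu}$ and $\|\Gamma V\|_\rho=\|V\|_{\rho-\mu}$. Consider $\mathcal T=\Pi F'(U)+\gamma\Gamma$ on the range of $\Pi$. By \eqref{coer}, $\|V\|_0\le C\|\mathcal TV\|_{-\mu}$, so $\mathcal T$ is invertible. Apply this inequality to $\D_iV$, using
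$$
\mathcal T\D_iV=\D_i\mathcal TV-\Pi F''(U)[V,\D_iU],\qquad\|\D_iU\|_\ell\le R .
$$
This gives $\|V\|_1\le C\|\mathcal TV\|_{1-\mu}$. Interpolating the two bounds for $\mathcal T^{-1}\Pi$, we obtain
$$
\|V\|_\sigma\le C\|\mathcal TV\|_{\sigma-\mu}\le C\big(\|\Pi F'(U)V\|_{\sigma-\mu}+\|V\|_{\sigma-2\mu}\big),
$$
and $2\mu\ge1$.
\end{proof}

\begin{prop}\label{proptame}
Suppose that $U=\Pi U$ solves $\D_tU=\Pi F(U)$ on $[0,T]$, with $U(t)\in\cU$ and $\|U(t)\|_{s_*}\le R$. For every $s\ge s_*$,
\begin{equation}\label{tame}
1+\|U(t)\|_s\le Ce^{Ct}\big(1+\|U(0)\|_s\big),
\end{equation}
with $C$ independent of $K$ and $T$.
\end{prop}

\begin{proof}
The function $U$ is smooth in $(t,x)$. Give to $Z=\D_t^j\D_x^\beta$ the weight $w=j\mu+|\beta|$. For $Z\neq\Id$,
\begin{equation}\label{eqZ}
\D_tZU=\Pi F'(U)ZU+\Pi R_Z .
\end{equation}
Here $R_Z$ is a sum of terms $F^{(n)}(U)[Z_1U,\dots,Z_nU]$ with $n\ge2$, $Z_1\cdots Z_n=Z$ and $Z_i\ne\Id$.

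{\bf a)} We prove by induction on $j$ that
\begin{equation}\label{up}
\|\D_t^jU\|_\rho\le C\,m(\rho+j\mu),\qquad\rho\ge-\mu .
\end{equation}
This is clear for $j=0$. Suppose that it holds up to $j$, and let $Z$ contain at most $j$ time derivatives. Each $Z_i$ has weight at least $1$, and at least $\mu$ if $\beta=0$. So Lemma \ref{lemprod} gives, for $0\le\sigma\le\mu$,
\begin{equation}\label{rem}
\|R_Z\|_{\sigma-\mu}\le C\,m(\sigma+w-1),\qquad
\|R_Z\|_{\sigma-\mu}\le C\,m(\sigma+w-\mu)\quad\text{if }\beta=0 .
\end{equation}
Write $\rho+\mu=n+\sigma$ with $n\in\NN$ and $0\le\sigma<1$. For $Z=\D_t^j\D_x^\beta$ with $|\beta|\le n$, \eqref{reg}, \eqref{eqZ} and \eqref{rem} show that
$$
\|\D_tZU\|_{\sigma-\mu}\le C\,m(\sigma+n+j\mu).
$$
For $Z=\Id$ this follows from $\|F(U)\|_0\le C_0$. Summing over $\beta$ gives \eqref{up} for $j+1$. Thus \eqref{up} and \eqref{rem} hold for all $j$.

{\bf b)} Write $s=k\mu+\sigma_0$ with $k\in\NN$ and $-\mu<\sigma_0\le0$. We claim that
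\begin{equation}\label{down}
m(s)\le C\big(1+\|\D_t^kU\|_{\sigma_0}\big).
\end{equation}
For $0\le j<k$, write $s-j\mu=n+\sigma$ with $n\in\NN$ and $0\le\sigma<1$. Let $Z=\D_t^j\D_x^\beta\neq\Id$ with $|\beta|\le n$. By Lemma \ref{lemell} and \eqref{eqZ},
$$
\|ZU\|_\sigma\le C\big(\|\D_tZU\|_{\sigma-\mu}+\|R_Z\|_{\sigma-\mu}+\|ZU\|_{\sigma-1}\big).
$$
By \eqref{rem} and \eqref{up}, the last two terms are at most $C\,m(s-1)$. So is $\|U\|_\sigma$. Summing over $\beta$ yields
$$
\|\D_t^jU\|_{s-j\mu}\le C\|\D_t^{j+1}U\|_{s-(j+1)\mu}+C\,m(s-1).
$$
Hence $m(s)\le C\|\D_t^kU\|_{\sigma_0}+C\,m(s-1)$. Since $m(s-1)\le C\,m(s)^{1-1/s}$, the claim follows.

{\bf c)} Take $Z=\D_t^k$. The second inequality of \eqref{rem}, with $\sigma=\sigma_0+\mu$, reads $\|R_Z\|_{\sigma_0}\le C\,m(s)$. By \eqref{up}, $\|\D_tU\|_\ell\le C\,m(s_*)\le C$. So Proposition \ref{proplin} applies to \eqref{eqZ} in $X^{\sigma_0}$, with $L=F'(U)$. Together with \eqref{up} and \eqref{down}, it shows that $y(t)=1+\|U(t)\|_s$ satisfies
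$$
y(t)\le Ce^{Ct}y(0)+C\int_0^te^{C(t-t')}y(t')\,dt' .
$$
Gronwall's lemma gives \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\bf a)} By Lemma \ref{lemF}, $F=F_N$ is regular and coercive on an open ball $\cU$ of $X^\ell$, with center $\uU_0$ and radius $5\delta$. Let $\cB_\rho$ be the closed ball of $X^s$ with center $\uU_0$ and radius $\rho$. We consider only $K$ so large that $\|\uU_0-\Pi_K\uU_0\|_s\le\delta$. Then $\Pi_K\cB_\rho\subset\cB_{\rho+\delta}$.

For $U_0\in\cB_{2\delta}$, let $U_K$ be the solution of the ordinary differential equation \eqref{eqNK}. As long as $t\le1$ and $\|U_K-\uU_0\|_{s_*}\le4\delta$, Proposition \ref{proptame} bounds $U_K$ in $X^s$. Since $\|\D_tU_K\|_0\le C_0$, interpolation gives
$$
\|U_K(t)-U_K(0)\|_{s_*}\le Ct^{1-s_*/s}.
$$
So these bounds hold on an interval $[0,T]$ independent of $K$ and $U_0$. By \eqref{tameF}, $\D_tU_K$ is bounded in $X^\ell$.

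{\bf b)} For $K<K'$, apply Corollary \ref{corstab} to $U_{K'}$ and $U_K$, with $\Pi=\Pi_{K'}$ and $f=(\Pi_K-\Pi_{K'})F(U_K)$. By \eqref{tameF}, $\|f\|_0\le CK^{\mu-s}$. Thus $U_K$ converges in $C^0([0,T];X^0)$, and by interpolation in $C^0([0,T];X^{s_*})$. The limit $\Phi(U_0)$ is an $X^s$ solution.

The estimates \eqref{flow} follow from Corollary \ref{corstab} and \eqref{tame}. By the same corollary, another $X^s$ solution with the same initial value equals $\Phi(U_0)$ as long as it stays in $\cU$. Since $\Phi(U_0)$ stays within $4\delta$ of $\uU_0$, the two coincide on $[0,T]$.

{\bf c)} Continuity follows from \eqref{flow} by the nonlinear interpolation argument of \cite{ABITZ}, which we recall. For $U_0\in\cB:=\cB_\delta$ and large $n$, set
$$
\Phi_n(U_0)=\Phi(\Pi_{2^n}U_0),\qquad a_n=2^{-n}\big(1+\|\Pi_{2^{n+1}}U_0\|_{s+1}\big).
$$
The map $U_0\mapsto(a_n)$ is Lipschitz from $X^s$ to the space of square summable sequences. By \eqref{flow} and interpolation, each $\Phi_n$ is continuous from $\cB$ to $C^0([0,T];X^s)$. Again by \eqref{flow}, $D_n=\Phi_{n+1}(U_0)-\Phi_n(U_0)$ satisfies
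$$
\|D_n(t)\|_0\le C2^{-ns}a_n,\qquad\|D_n(t)\|_{s+1}\le C2^na_n .
$$
The part of $D_n(t)$ with frequencies of size $2^j$ therefore has $X^s$ norm at most $C2^{-|j-n|}a_n$. By Young's inequality,
$$
\sup_t\|\Phi(U_0)(t)-\Phi_n(U_0)(t)\|_s^2\le C\sum_{i\ge n}a_i^2 .
$$
The right side tends to zero uniformly on compact subsets of $\cB$. Hence $\Phi$ is continuous from $\cB$ to $C^0([0,T];X^s)$.
\end{proof}

\section{Convergence of the truncations}\label{s5}

\begin{proof}[Proof of Theorem \ref{th2}]
{\bf a)} The trajectory of $\uU$ is compact in $X^\ell$ and consists of $\infty$-elliptic states. Let $\cU$ be its open $2\delta$-neighborhood in $X^\ell$. For small $\delta$ we have $\kappa\le\theta_0<\theta$ on $\cU$. By Lemma \ref{lemF} iii) and a finite covering, we may also assume that $F_\infty$ is coercive on $\cU$.

By Lemma \ref{lemF} i), the $F_N$ are uniformly regular on $\cU$, and $F_N'-F_\infty'$ has norm $O(\theta^N)$ from $X^0$ to $X^{-\mu}$. So for large $N$ the $F_N$ are coercive on $\cU$, with constants independent of $N$.

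{\bf b)} Let $K$ be large and finite. The function $U'=\Pi_K\uU$ satisfies $\|U'-\uU\|_{s_*}\le\delta/2$ and
$$
\D_tU'=\Pi_KF_N(U')+f,\qquad f=\Pi_K\big(F_\infty(\uU)-F_N(U')\big).
$$
By Lemma \ref{lemF} i) and \eqref{reg} with $\sigma=\mu$,
$$
\|f\|_0\le C\theta^N+C\|\uU-U'\|_\mu\le C(\theta^N+K^{\mu-s}).
$$
Consider the largest interval $[0,T']\subset[0,T]$ on which $U_{N,K}$ exists and $\|U_{N,K}-\uU\|_{s_*}\le\delta$. There Proposition \ref{proptame} gives the first inequality of \eqref{err}. By \eqref{tameF}, $\D_tU_{N,K}$ and $\D_tU'$ are bounded in $X^\ell$. The segment $[U_{N,K}(t),U'(t)]$ lies in the ball of radius $2\delta$ about $\uU(t)$. So Corollary \ref{corstab} gives the second inequality of \eqref{err}. The constants do not depend on $N$, $K$ or $T'$. By interpolation,
$$
\|U_{N,K}-\uU\|_{s_*}\le C(\theta^N+K^{\mu-s})^{1-s_*/s}.
$$
For $N\ge N_0$ and $K\ge K_0$ this is less than $\delta$, and then $T'=T$.

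{\bf c)} For fixed $N\ge N_0$, step b) of the proof of Theorem \ref{th1} shows that $U_{N,K}$ converges on $[0,T]$ as $K\to\infty$. The limit is the unique $X^s$ solution of \eqref{eqN} with initial value $U_0$, and it satisfies \eqref{err}.
\end{proof}

\begin{rem}
One may also truncate the curvature, replacing \eqref{cap} in $H_N$ by its Taylor polynomial of degree $N+2$. Theorem \ref{th2} remains true. Indeed, $\nabla\cdot\big((1+\nabla\eta\cdot\nabla\eta)^{-1/2}\nabla\eta\big)$ is holomorphic on the complex domain $\{\kappa<1\}$. Its derivative is bounded from $H^{\sigma+1}$ to $H^{\sigma-1}$, uniformly on bounded sets where $\kappa$ stays away from $1$. Step b) of the proof of Proposition \ref{propE} then gives the bounds $C_n\theta^N$ of Lemma \ref{lemF} i) for the remainder. The proof above uses nothing else about the truncation, apart from its Hamiltonian form.
\end{rem}

\section{Nonexistence}\label{s6}

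We freeze the coefficients along a wave packet, in the spirit of Strang \cite{St}, and combine this with Baire's theorem.

\begin{proof}[Proof of Theorem \ref{th3}]
{\bf a)} For an integer $R\ge1$, let $\mathcal S_R$ be the set of initial values of the $X^s$ solutions on $[0,1/R]$ which satisfy $\|U(t)\|_s\le R$. These solutions are uniformly Lipschitz in $X^0$. By Ascoli's theorem they form a relatively compact subset of $C^0([0,1/R];X^\ell)$. Hence $\mathcal S_R$ is closed in $X^s$, and it suffices to prove that $\mathcal S_R\cap\mathcal O_N$ has empty interior.

Suppose that it contains a ball. We may take the center $\uU=(\underline\eta,\underline\psi)$ to be smooth. Choose $x_0\in\TT^d$ and $\xi_0\in\ZZ^d\setminus\{0\}$ such that
$$
\lambda p<0,\qquad\text{where}\quad\lambda=\lambda_N(\nabla\underline\eta(x_0),\xi_0),\quad p=p_{\underline\eta}(x_0,\xi_0).
$$
After renumbering the coordinates, $\xi_{0,1}\ne0$. Let $e_k$ be the wave packets \eqref{packet}. For a fixed small $\delta>0$, the states $\uU+\delta k^{-s-r}(\re e_k,0)$ belong to $\mathcal S_R$. Let $U_k$ be corresponding solutions.

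Fix $\Theta>0$ and restrict attention to $0\le t\le\Theta k^{-\mu}$. There $U_k(t)\to\uU$ uniformly in $X^0$ as $k\to\infty$, and so also in $X^\ell$.

{\bf b)} Write $s=n+\sigma$ with $n\in\NN$ and $0\le\sigma<1$. The function $V=(V_1,V_2)=\D_1^nU_k$ is bounded in $X^\sigma$. By \eqref{comm} and \eqref{split},
$$
\D_tV=\big(G^N(\underline\eta)V_2,\,-P''(\underline\eta)V_1\big)+f,\qquad
f=\big(F_N'(U_k)-F_N'(\uU)\big)V+\cR V+f',
$$
with $f'$ bounded in $X^{1-\mu}$. The first term of $f$ tends to zero in $X^{\sigma-\mu}$. The other two stay in a fixed compact subset of that space. Set
$$
y_1=k^{\sigma+r}(V_1,e_k)_{L^2},\qquad y_2=k^{\sigma+1/2}(V_2,e_k)_{L^2}.
$$
By \eqref{packet2}, $|y_1|+|y_2|\le CR$, with $C$ independent of $\Theta$. The pair $(k^{\sigma-1/2}e_k,k^{\sigma-r}e_k)$ tends weakly to zero in $H^{1/2-\sigma}\times H^{r-\sigma}$, which is the dual of $X^{\sigma-\mu}$. So $f$ contributes $o(k^\mu)$ to $\D_ty_1$ and to $\D_ty_2$, uniformly in $t$. The operators $G^N(\underline\eta)$ and $P''(\underline\eta)$ are symmetric, and \eqref{packet2} gives
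$$
k^{-\mu}\D_ty_1=\lambda y_2+o(1),\qquad k^{-\mu}\D_ty_2=-p\,y_1+o(1).
$$
At $t=0$ we have $y_1\to\frac\delta2(i\xi_{0,1})^n$ and $y_2\to0$. Therefore
$$
|y_1(\Theta k^{-\mu})|\longrightarrow\frac\delta2\,|\xi_{0,1}|^n\cosh\big(\Theta\sqrt{-\lambda p}\,\big).
$$
For large $\Theta$ this contradicts the bound $|y_1|\le CR$.
\end{proof}

\begin{rem}
The same argument shows that dispersion of order $2r<1$ does not stabilize \eqref{ww2}. Define the spaces and indices with $1/2$ in place of $r$. Then $X^s=H^{s+1/2}\times H^{s+1/2}$, $\mu=1$ and $s_*=3+d/2$. The field is regular by Proposition \ref{propE}, so \eqref{comm} holds.

At a smooth state the linearization is pseudodifferential of order one. Its principal symbol is \eqref{frozen} with the lower left entry replaced by $0$. If $\underline\psi$ is not constant, $b=G_0\underline\psi$ has mean zero and is negative at some $x_0$. In step b) the limit of $y_2$ is then $0$, and the limit of $|y_1|$ grows like $e^{\Theta|b(x_0)||\xi_0|}$. So for $s>s_*$ the data which admit an $X^s$ solution form a meagre subset of $X^s$.
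\end{rem}

\section{Toolbox for the Dirichlet--Neumann operator}\label{s7}

In this section $r=1/2$ is allowed. Let $\phi$ be the harmonic function of finite energy in $\{-h<y<\eta(x)\}$, with trace $\psi$ on the surface and with $\D_y\phi=0$ on the bottom if $h<\infty$. Then
$$
G(\eta)\psi=(\D_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}=-\nabla\cdot\int_{-h}^\eta\nabla\phi\,dy .
$$
Analyticity in $\eta$ goes back to \cite{CM,CSS}, and its proof by flattening the domain to \cite{NR}. We include the argument because we need an explicit complex domain. Dot products of complex vectors are bilinear.

\subsection{Complex surfaces}

\begin{lem}\label{lemG}
Let $a=\ell-\frac12$ and $0\le\sigma\le a$. Then $G$ extends holomorphically to the complex $\eta\in H^{a+1}$ with $\kappa(\eta)<1$, with values in the bounded operators from $H^{\sigma+1/2}$ to $H^{\sigma-1/2}$. It is bounded on each set $\{\kappa(\eta)\le\theta,\ |\eta|_{a+1}\le R\}$ with $\theta<1$.
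\end{lem}

\begin{proof}
{\bf a)} Let $S=\TT^d\times(-h,0)$. The map $(x,y)\mapsto(x,y+(1+y/h)\eta)$ transforms the Dirichlet integral into the form on $S$ with matrix
$$
A=\begin{pmatrix}J\,\Id&-q\\-{}^tq&(1+q\cdot q)/J\end{pmatrix},\qquad J=1+\frac\eta h,\quad q=\Big(1+\frac yh\Big)\nabla\eta .
$$
Let $\mathcal H$ be the Hilbert space of functions on $S$ which vanish at $y=0$ and have gradient in $L^2$. Put $\psi^\sharp=e^{y|D|}\psi$. The transformed potential is $\phi=\psi^\sharp+u$ with $u\in\mathcal H$, and
\begin{equation}\label{weak}
\int_SA\nabla_{x,y}\phi\cdot\nabla_{x,y}u'=0\quad(u'\in\mathcal H),\qquad
\int\chi\,G(\eta)\psi\,dx=\int_SA\nabla_{x,y}\phi\cdot\nabla_{x,y}\chi^\sharp .
\end{equation}
We take these formulas as the definition for complex $\eta$.

Let $\kappa=\kappa(\eta)<1$ and $\alpha=\arg J$. Then $\re J\ge1-\kappa$ and $|\sin\alpha|\le|J-1|=|\eta|/h$. Expanding in the real and imaginary parts of $e^{-i\alpha}q$, one finds
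$$
\re J\ \re\frac{1+q\cdot q}J-|\re q|^2=\cos^2\alpha-|\im(e^{-i\alpha}q)|^2\ge1-\frac{|\eta|^2}{h^2}-|\nabla\eta|^2\ge1-\kappa^2 .
$$
So $\re A$ is positive definite, uniformly for $\kappa\le\theta$. As $A$ is symmetric, $\re A$ is its Hermitian part. The Lax--Milgram theorem solves \eqref{weak}, and the solution is holomorphic in $\eta$ because $A$ is. This proves the case $\sigma=0$.

{\bf b)} Let $Y^\rho=L^2((-h,0);H^\rho)$. For every real $\rho$, $\|\nabla_{x,y}\psi^\sharp\|_{Y^\rho}\le C|\psi|_{\rho+1/2}$. The matrix $A(\cdot,y)$ is bounded in $H^a$, and $a>1+d/2$.

Let $\sigma'=\max(\sigma-1,0)$, and let $\Lambda$ be the multiplier $\min(\langle D\rangle,M)^\sigma$. The values of its symbol at $\xi$ and $\xi'$ differ by at most $C|\xi-\xi'|\langle\xi'\rangle^{\sigma'}+C\langle\xi-\xi'\rangle^\sigma$. Products map $H^{a-1}\times L^2$ and $H^{a-\sigma}\times H^{\sigma'}$ to $L^2$. Hence $|[\Lambda,A]f|_0\le C|f|_{\sigma'}$, uniformly in $M$ and $y$. Take $u'=\Lambda^2\overline u$ in \eqref{weak} and let $M\to\infty$. This gives
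$$
\|\nabla_{x,y}\phi\|_{Y^\sigma}\le C\big(|\psi|_{\sigma+1/2}+\|\nabla_{x,y}\phi\|_{Y^{\sigma'}}\big).
$$
After finitely many steps, $\|\nabla_{x,y}\phi\|_{Y^\sigma}\le C|\psi|_{\sigma+1/2}$. The last integral in \eqref{weak} is therefore at most $C|\psi|_{\sigma+1/2}|\chi|_{1/2-\sigma}$, which is the required bound. Together with the holomorphy for $\sigma=0$, this local bound implies holomorphy for every $\sigma\in[0,a]$.
\end{proof}

In particular $G(z\eta)=\sum z^jG_j(\eta)$ for $|z|\kappa(\eta)<1$, and the $G_j$ are continuous homogeneous polynomials on $H^{a+1}$. Recall that $E_j$ is the Hamiltonian field of $\frac12\int\psi G_j(\eta)\psi$. For a pair of functions, $|\cdot|_\rho$ denotes the norm of $H^\rho\times H^\rho$.

\begin{prop}\label{propE}
Let $0<\theta_0<\theta<\infty$ and $R>0$. There are constants $C_n$ such that, for $\kappa(\eta)\le\theta_0$, $\|U\|_\ell\le R$, $0\le\sigma\le\mu$, $j\ge0$ and $n\ge1$,
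$$
\|E_j(U)\|_0\le C_0\theta^j,\qquad
\big|E_j^{(n)}(U)[V_1,\dots,V_n]\big|_{\sigma-1/2}\le C_n\theta^j\,|V_1|_{\sigma+1/2}\prod_{i\ge2}\|V_i\|_\ell .
$$
\end{prop}

\begin{proof}
{\bf a)} Let $\Omega$ be the convex set of complex $U\in X^\ell$ with $\kappa(\eta)<1$. On $\Omega$ define
$$
b=\frac{G(\eta)\psi+\nabla\eta\cdot\nabla\psi}{1+\nabla\eta\cdot\nabla\eta},\qquad v=\nabla\psi-b\nabla\eta ,
$$
$$
E(U)=\Big(G(\eta)\psi,\ \tfrac12(1+\nabla\eta\cdot\nabla\eta)\,b^2-\tfrac12\nabla\psi\cdot\nabla\psi\Big).
$$
By Lemma \ref{lemG}, these are holomorphic with values in $H^{\ell-1}$. They are bounded on bounded sets where $\kappa$ stays away from $1$.

We use two classical identities for smooth real states, for which $(v,b)$ is the velocity at the surface. First, $E$ is the Hamiltonian field of $\frac12\int\psi G(\eta)\psi$ \cite{Za,CS}. Second, the derivative of $G(\eta)\psi$ in the direction $(\dot\eta,\dot\psi)$ is given by Lannes' formula \cite[Chapter 3]{La},
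$$
\dot G=G(\eta)(\dot\psi-b\dot\eta)-\nabla\cdot(v\dot\eta).
$$
The latter is obtained by differentiating $-\nabla\cdot\int_{-h}^\eta\nabla\phi\,dy$, since the variation of $\phi$ is harmonic with trace $\dot\psi-b\dot\eta$. Differentiating the second component of $E$ then gives
\begin{equation}\label{dE}
E'(U)(\dot\eta,\dot\psi)=\big(\dot G,\ b\,\dot G-v\cdot(\nabla\dot\psi-b\nabla\dot\eta)\big).
\end{equation}
By density and analytic continuation these identities hold on $\Omega$.

We have $\ell-1>d/2$ and $\ell-1\ge\mu+\frac12$. So $b$ and $v$ are multipliers of $H^{\sigma\pm1/2}$, and $E(U)\in X^0$. By \eqref{dE} and Lemma \ref{lemG},
\begin{equation}\label{bE}
\|E(U)\|_0\le C,\qquad|E'(U)V|_{\sigma-1/2}\le C|V|_{\sigma+1/2},
\end{equation}
uniformly on bounded sets where $\kappa$ stays away from $1$.

{\bf b)} Choose $\theta_1\in(\theta_0,\theta)$. Let $U$ be complex, with $\kappa(\eta)\le\theta_1$ and $\|U\|_\ell\le R+1$. For $|z|\le1/\theta$, the estimates \eqref{bE} hold at $zU$, and
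$$
E(zU)=\sum_jz^{j+1}E_j(U),\qquad E'(zU)=\sum_jz^jE_j'(U).
$$
Cauchy's inequalities in $z$ give the bounds for $E_j$ and $E_j'$ at all such $U$. This set contains a ball of fixed radius about each state of the proposition. Cauchy's inequalities in the directions $V_2,\dots,V_n$ give the remaining bounds.
\end{proof}

\subsection{Principal symbols}

Fix $x_0\in\TT^d$, $\xi_0\in\ZZ^d\setminus\{0\}$, and $\chi\in C_0^\infty(\RR^d)$ of norm one in $L^2$. For large integers $k$, the wave packet
\begin{equation}\label{packet}
e_k(x)=k^{d/4}\chi\big(\sqrt k\,(x-x_0)\big)e^{ik\xi_0\cdot x}
\end{equation}
defines a function on $\TT^d$. Let $Q$ be a pseudodifferential operator of order $\nu$ with homogeneous principal symbol $Q_\nu$. The symbolic calculus gives, for all real $\rho$,
\begin{equation}\label{packet2}
|e_k|_\rho=O(k^\rho),\qquad|Qe_k-k^\nu Q_\nu(x_0,\xi_0)e_k|_\rho=o(k^{\nu+\rho}).
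\end{equation}
In particular $k^{-\rho}e_k$ tends weakly to zero in $H^\rho$. We also use the classical fact that, for a smooth real surface above the bottom, $G(\eta)$ is a pseudodifferential operator of order one with principal symbol $\lambda_\infty(\nabla\eta(x),\xi)$ (see \cite{ABZ,La}).

\begin{lem}\label{lemS}
For smooth real $\eta$ and finite $N$, $G^N(\eta)$ is a symmetric pseudodifferential operator of order one, with principal symbol $\lambda_N(\nabla\eta(x),\xi)$.
\end{lem}

\begin{proof}
Let $M_i=|D|^i$ for even $i$, and $M_i=|D|^{i-1}G_0$ for odd $i$. Apply the definition of $G$ to the harmonic functions $e^{i\xi\cdot x}\cosh(|\xi|(y+h))$, or $e^{i\xi\cdot x+|\xi|y}$ if $h=\infty$, and expand in powers of $\eta$. This gives the recursion of \cite{CS},
$$
G_j=-\frac1{j!}\nabla\cdot\eta^j\nabla M_{j-1}-\sum_{i=1}^j\frac1{i!}\,G_{j-i}\,\eta^iM_i,\qquad j\ge1 .
$$
So $G_j(\eta)$ is a classical pseudodifferential operator of integer order. It is symmetric because $G(z\eta)$ is. By Lemma \ref{lemG} it is bounded from $H^{1/2}$ to $H^{-1/2}$, and \eqref{packet2} then forces its order to be at most one.

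The functions $z\mapsto k^{-1}(G(z\eta)e_k,e_k)_{L^2}$ are holomorphic and uniformly bounded on a small disc about $0$. For real $z$ they converge to $\lambda_\infty(z\nabla\eta(x_0),\xi_0)$. By Vitali's theorem their Taylor coefficients converge as well. Thus the symbol of degree one of $G_j(\eta)$ at $(x_0,\xi_0)$ is the coefficient of $z^j$ in $\lambda_\infty(z\nabla\eta(x_0),\xi_0)$. By homogeneity and continuity this holds for all $\xi_0\ne0$. Summing over $j\le N$ gives $\lambda_N$.
\end{proof}

\end{document}
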